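# The Kalck–Karmazyn algebra over the whole deformation space of a cyclic quotient singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev and Urzúa showed that a sufficiently general smoothing of a cyclic quotient surface singularity deforms its Kalck–Karmazyn algebra to a hereditary algebra. We compute the deformed algebra on every fibre, smooth or singular. It is Morita equivalent to an explicit monomial algebra, and it is hereditary exactly when the fibre is smooth. We prove that the deformation space of the singularity embeds into that of the algebra. We also prove a conjecture of Lekili and Tevelev up to a smooth factor, whose dimension we determine.

## 1. Introduction

### 1.1. Setting and previous results

We work over $\mathbb C$. Let $W$ be a normal projective surface with $H^1(\mathcal O_W)=H^2(\mathcal O_W)=0$ whose only singular point $P$ is a cyclic quotient of order $\Delta$. Let $D$ be a smooth curve whose germ at $P$ is a toric axis, and put $L=\mathcal O_W(-D)$. This is Assumption 1.10(1)–(3) of [TU]. Its remaining condition, $H^2(W,T_W)=0$, will be stated when needed.

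By [KKS] (see also [Ka2, §§2–3]), the versal noncommutative deformation of $L$ is a vector bundle $F$ of rank $\Delta$ with $\operatorname{Ext}^{>0}(F,F)=0$. The *Kalck–Karmazyn algebra* $R=\operatorname{End}F$ is local of dimension $\Delta$. The bundle $F$ is flat over $R$, and $\mathbb C\otimes_RF=L$.

Let $\mathcal W\to(S,0)$ be a sufficiently small analytic neighbourhood in an algebraic versal deformation of $W$. The bundle $F$ extends to $\mathcal W$, and the algebras $A_t=\operatorname{End}(F_t)$ form a flat deformation of $R$.

The components of $\operatorname{Def}(W,P)$ correspond to the M-resolutions $W^+\to W$ [KSB, BC]. Such a resolution has a chain of exceptional curves $\Gamma_1,\dots,\Gamma_r$ joining Wahl singularities of indices $n_0,\dots,n_r$, where index 1 means a smooth point. Put
$$\kappa_i=K_{W^+}\cdot\Gamma_i\ge0,\qquad \mu_i=\kappa_1+\dots+\kappa_i,\qquad \mu_0=0.$$

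The best previous results that I know of are the following.

- Kalck and Karmazyn [KK] gave a presentation of $R$.
- Kawamata [Ka2], building on Hacking [Ha], showed that $\mathbb Q$-Gorenstein smoothings give semisimple algebras.
- Tevelev and Urzúa [TU, Theorem 1.12] showed that $A_t$ is hereditary, and computed it, for $t$ *sufficiently general* in a component. They constructed a map $\psi:\operatorname{Def}(W,P)\to\operatorname{Def}R$ and observed that it is an embedding for $\frac14(1,1)$.
- Lekili and Tevelev [LT] computed the family of algebras for the $\mathbb Q$-Gorenstein smoothing of a Wahl singularity. They made the conjecture recalled in §1.3 and verified it for $\Delta\le32$.

### 1.2. The algebra of an arbitrary fibre

Paths are read from left to right, and $x_+=\max(x,0)$. Given integers $b_1,\dots,b_s\ge2$, call the following words *forbidden*:
$$z_lz_{l'}\quad(l<l'),\qquad z_l\cdot z_l^{b_l-2}z_{l-1}^{b_{l-1}-2}\cdots z_{l'}^{b_{l'}-2}\cdot z_{l'}\quad(l\ge l').\tag{1.1}$$
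These are the relations of [KK].

A *slot system* on a set of vertices is a finite set of slots $u$. Each slot has a vertex and a level $j(u)\in\{1,\dots,s+1\}$. Exactly one slot, written $*$, has level $s+1$. Put $\bar j=j$ for $j\le s$ and $\overline{s+1}=0$. The system defines:

- an *arrow* $z_l^{uv}$ from the vertex of $u$ to the vertex of $v$ whenever $\overline{j(v)}<l<j(u)$;
- a *relation* $z_{l_1}^{u*}z_{l_2}^{**}\cdots z_{l_d}^{*v}$ for each path of this form whose labels spell a forbidden word.

Now take an M-resolution $W^+$ and a partition $\Pi$ of $\{0,\dots,r\}$. Assume that on each block $\alpha$ the index $n_i$ has a constant value $n_\alpha$. Assume also that either $\mu_i$ is constant on $\alpha$, or $n_\alpha=1$ and $\mu_i$ is constant on $\alpha$ modulo $\mathbb Z$. Put $\mu_\alpha^-=\mu_{\min\alpha}$ and $\mu_\alpha^+=\mu_{\max\alpha}$.

For a block $\gamma=\{a_0<\dots<a_m\}$ with $m\ge1$, put $e_h=2+\mu_{a_h}-\mu_{a_{h-1}}$. Let $[b_1,\dots,b_s]$ be the Hirzebruch–Jung continued fraction dual to $[e_1,\dots,e_m]$, so that $s=1+\mu_\gamma^+-\mu_\gamma^-$. Attach to $\gamma$ the following slot system on $\Pi$. The vertex $\gamma$ carries $*$ and $n_\gamma-1$ slots of level 1. Each vertex $\alpha\ne\gamma$ carries $n_\alpha$ slots, of levels
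$$1+\left\lfloor\mu_\alpha^--\mu_\gamma^-+\frac c{n_\alpha}\right\rfloor,\qquad c=0,\dots,n_\alpha-1,\tag{1.2}$$
where values below 1 are replaced by 1 and values above $s$ by $s$.

Let $Q$ be the quiver with vertex set $\Pi$ and
$$n_\alpha n_\beta(\mu_\alpha^+-\mu_\beta^-)_++\begin{cases}1&\text{if }\alpha=\beta\text{ and }|\alpha|>1,\\0&\text{otherwise}\end{cases}\tag{1.3}$$
arrows $\alpha\to\beta$. Regard the arrows of the various slot systems as distinct arrows of $Q$. For the partitions in Theorem A, the proof shows that $Q$ has enough arrows for this. Define $B(W^+,\Pi)$ to be $\mathbb CQ$ modulo the relations of all the slot systems.

**Theorem A.** *Assume $H^2(W,T_W)=0$. For every $t\in S$ there are $W^+$ and $\Pi$ as above with the following properties.*

1. *The minimal resolution of $W_t$ is a fibre of a $\mathbb Q$-Gorenstein deformation of $W^+$. The singular points of $W_t$ correspond to the blocks $\gamma=\{a_0<\dots<a_m\}$ with $m\ge1$. The exceptional curves over such a point have classes $n_\gamma(\Gamma_{a_{h-1}+1}+\dots+\Gamma_{a_h})$ and self-intersections $-e_h$.*
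2. *The algebra $A_t$ is Morita equivalent to $B(W^+,\Pi)$, and its simple module at $\alpha$ has dimension $n_\alpha$. This determines $A_t$ up to isomorphism.*

**Corollary.** *Under the same assumption, only finitely many isomorphism classes occur among the $A_t$. The following are equivalent: $W_t$ is smooth; $A_t$ is hereditary; $A_t$ has finite global dimension.*

*On every smooth fibre, the Hacking bundles $E_i$ of $W^+$ satisfy $\operatorname{Ext}^k(E_i,E_j)=0$ for $i>j$ and $k\ne1$. Moreover $F_t=\bigoplus\bar E_{r-i}^{\oplus n_i}$ for the dual collection $\bar E_r,\dots,\bar E_0$, which is a strong exceptional collection of vector bundles.*

Thus, in these conclusions of [TU, Theorem 1.12], "sufficiently general" can be replaced by "smooth". For general $t$, the $\bar E_i$ are the Hacking bundles of the N-resolution.

**Example.** For $\frac1{19}(1,7)$ take the M-resolution $(3)-[4]-(2)$, with $n=(1,2,1)$ and $\mu=(0,\frac32,2)$. Deforming $\Gamma_1+\Gamma_2$ to a smooth curve gives a fibre with a $\frac14(1,1)$ point. Its blocks are $\alpha=\{0,2\}$ and $\beta=\{1\}$. The quiver has three loops at $\alpha$, one arrow $\alpha\to\beta$ and three arrows $\beta\to\alpha$. The relations are all paths of length two with middle vertex $\alpha$. This gives $\dim A_t=7+2(1+3)+4=19$.

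### 1.3. Recovering the surface

**Theorem B.** *If a first-order deformation of $W$ induces the trivial deformation of $R$, then it is trivial at $P$. Hence, if $H^2(W,T_W)=0$, the map $\psi:\operatorname{Def}(W,P)\to\operatorname{Def}R$ defined by any section of the smooth map $\operatorname{Def}W\to\operatorname{Def}(W,P)$ is a closed embedding.*

Now suppose, as in [LT], that $W$ has an anticanonical curve $E=D\cup D'$. Here $D$ and $D'$ are smooth rational curves which form the toric boundary at $P$ and meet transversally at one further point. Put $V=F|_E$.

Fix a deformation $\mathcal E$ of $E$ over a complete local $\mathbb C$-algebra $\Lambda$. The case considered in [LT] is the smoothing of the node $P$. For a local Artin $\Lambda$-algebra $\Sigma$, consider the isomorphism classes of:

- $\operatorname{Def}_{E\subset W}(\Sigma)$: deformations $W_\Sigma$ with an embedding $\mathcal E_\Sigma\subset W_\Sigma$ extending $E\subset W$;
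- $\operatorname{Def}^0_V(\Sigma)$: deformations $V_\Sigma$ of $V$ on $\mathcal E_\Sigma$ to which every endomorphism of $V$ lifts. Equivalently, $\operatorname{End}V_\Sigma$ is a flat deformation of $\operatorname{End}V=R$.

Restricting the extension of $F$ gives a map $\operatorname{Def}_{E\subset W}\to\operatorname{Def}^0_V$. Lekili and Tevelev conjecture that it is an isomorphism, and in particular that the two spaces have the same number of components. They leave the identification of the boundary with $\mathcal E$ implicit; here it is part of the data.

**Theorem C.** *The map $\operatorname{Def}_{E\subset W}\to\operatorname{Def}^0_V$ is smooth of relative dimension $\rho(W)-1$. It therefore induces a bijection on the irreducible components of the miniversal spaces. It is an isomorphism of these spaces exactly when $\rho(W)=1$.*

## 2. Modules and sheaves on all fibres

Write $Y=W_t$ and $A=A_t$, and let $Y^\circ$ be the smooth locus. For a finite-dimensional right $A$-module $M$, put $\Phi M=M\otimes_AF_t$. Line bundles on $W$ extend over $S$ because $H^2(\mathcal O_W)=0$.

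**Proposition 2.1.** *After shrinking $S$, the following hold for all $t,M,N$.*

(a) *$\Phi$ is exact, and $\operatorname{Ext}^i_A(M,N)\cong\operatorname{Ext}^i_Y(\Phi M,\Phi N)$ for all $i$.*

(b) *$\Phi M$ is reflexive of rank $\dim M$, and $\chi(\Phi M\otimes H)=\dim M\cdot\chi(L\otimes H)$ for all $H\in\operatorname{Pic}W$.*

(c) *$H^2(Y,\mathcal Hom(\Phi M,\Phi N))=0$. Equivalently, there is no nonzero map $\Phi N\to\Phi M\otimes\omega$ on $Y^\circ$.*

*Proof.* For a coherent sheaf $\mathcal H$ on $Y$, Serre duality gives
$$H^2(Y,\mathcal H)^*=\operatorname{Hom}_{Y^\circ}(\mathcal H,\omega).\tag{2.1}$$
This gives the equivalence in (c). On $W$, every $\Phi M$ is an iterated extension of $\dim M$ copies of $L$. Since $H^0(\omega_W)=0$, statements (b) and (c) hold for $t=0$.

Let $\mathcal F$ and $\mathcal A$ be the families of bundles and algebras. Let $Z\to S$ be the projective scheme of right ideals in the algebras $A_t$, with universal sequence $0\to\mathcal I\to\mathcal A_Z\to\mathcal M\to0$. Since $Z$ is proper over $S$, every neighbourhood of its central fibre $Z_0$ contains all nearby fibres.

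The map $\mathcal I\otimes_{\mathcal A}\mathcal F\to\mathcal F_Z$ is injective on the fibres over $Z_0$, and its target is $Z$-flat. After shrinking $S$, it is therefore injective on all fibres, and its cokernel $\mathcal G=\mathcal M\otimes_{\mathcal A}\mathcal F$ is $Z$-flat. Hence $\operatorname{Tor}^A_1(A/I,F_t)=0$ for every right ideal $I$, so $\Phi$ is exact. In a flat family the Cohen–Macaulay property is open and Euler characteristics are locally constant. This proves (b) for cyclic modules.

Over $Z\times_SZ$, form $\mathcal H=\mathcal Hom(\mathcal G_1,\mathcal G_2)$ from the two pullbacks of $\mathcal G$. On the smooth locus of each fibre it restricts to the fibrewise $\mathcal Hom$. Its second direct image commutes with base change, because the fibres have dimension two. By (2.1) and Nakayama's lemma, this direct image vanishes near the central fibre. This proves (c) for cyclic modules. Simple modules are cyclic, so (b) and (c) follow in general by induction on length.

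Finally, $\operatorname{Ext}^{>0}(F_t,F_t)=0$ by semicontinuity, and $\operatorname{Hom}(F_t,-)$ has finite cohomological dimension. Applying $\Phi$ to a free resolution of $N$ gives $\operatorname{RHom}(F_t,\Phi N)=N$. Resolving $M$ now gives (a). ∎

If $Y$ is smooth, every $\Phi M$ is locally free, so (a) and (c) give $\operatorname{Ext}^2_A=0$. Thus $A_t$ is hereditary on every smooth fibre, even without the assumption $H^2(W,T_W)=0$.

## 3. A local computation

Let $X$ be the affine toric surface whose singularity has dual fraction $[b_1,\dots,b_s]$, and let $X^*$ be its smooth locus. Its ring is generated by monomials $x_l=\chi^{w_l}$ for $0\le l\le s+1$, where $w_{l-1}+w_{l+1}=b_lw_l$. Let $\mathcal K$ be the ring of Laurent polynomials.

Let $\nu,\nu'$ be the valuations along the two axes. We order them so that $p_l=\nu(w_l)$ and $q_l=\nu'(w_l)$ satisfy
$$0=p_0<p_1=1<\dots<p_{s+1},\qquad q_0>\dots>q_s=1>q_{s+1}=0.$$
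The differences $p_{l+1}-p_l$ are nondecreasing. For $1\le j\le s+1$ put
$$T_j=\langle\chi^m:\nu(m)\ge1,\ \nu'(m)\ge q_j\rangle=(x_1,\dots,x_j).$$
The equality holds because a monomial of $T_j$ not divisible by any of $x_1,\dots,x_j$ would have $\nu>p_j$, and would then be divisible by $x_j$. Note that $T_s=\omega_X$ and that $T_{s+1}$ is the ideal of an axis.

Using the two toric charts of $X^*$, we find that $H^1(X^*,T_k)$ has basis
$$\{\chi^m:\nu(m)\le0,\ \nu'(m)<q_k\}.\tag{3.1}$$
Such groups are local cohomology groups, so they are unchanged by completion at the singular point. Put $\bar w_k=w_k$ for $k\le s$ and $\bar w_{s+1}=0$.

The following case of the Ext computations in [Kas] has a short direct proof.

**Lemma 3.1.** *The Čech classes $\chi^{\bar w_k-w_l}$ with $\bar k<l<j$ form a basis of $\operatorname{Ext}^1(T_j,T_k)$.*

*Proof.* This group consists of the extensions on $X^*$ in which $x_1,\dots,x_j$ lift to sections. By (3.1), it has a basis of the monomials $\chi^{\bar w_k-w}$ such that $\nu(w)>p_{\bar k}$, $\nu'(w)>q_j$, and no $i\in[1,j]$ satisfies both $\nu(w)\ge p_i+p_{\bar k}$ and $\nu'(w)>q_i$. For $w=w_l$ these conditions say exactly that $\bar k<l<j$.

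Suppose they hold for a sum $w$ of at least two generators. Let $i\ge1$ be least with $q_i<\nu'(w)$. Then $i\le j$, so $p_{\bar k}<\nu(w)<p_i+p_{\bar k}$. Hence $i\ge2$ and $\nu'(w)\le q_{i-1}$.

It follows that some summand of $w$ has index at least $i$. The remaining summands then have $\nu<p_{\bar k}$. So $k\le s$, their indices are less than $k$, and $\nu'(w)>q_k$. Thus $w-w_k$ is a nonzero element of the semigroup with $\nu<p_i$. It is a sum of generators of index less than $i$, so $\nu'(w)-q_k\ge q_{i-1}$. This is a contradiction. ∎

**Lemma 3.2.** *If a word $z_{l_1}\cdots z_{l_d}$ has no forbidden subword and $l_1\le h$, then $\sum p_{l_i}\le p_{h+1}-1$.*

*Proof.* Use induction on $h$, starting with the empty word for $h=0$. The word has the form $z_h^cy$, where $c\le b_h-1$ and $y$ has letters of index less than $h$. The case $h=1$ is immediate. If $c\le b_h-2$, the sum is at most $(b_h-1)p_h-1\le p_{h+1}-1$.

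If $c=b_h-1$, then $z_{h-1}y$ has no forbidden subword, since a forbidden prefix of it would give one of $z_h^cy$. So $y$ contributes at most $p_h-p_{h-1}-1$. The total is at most $b_hp_h-p_{h-1}-1=p_{h+1}-1$. ∎

Fix a slot system and a quiver $Q$ on the same vertices containing its arrows. Put $G_\alpha=\bigoplus_{u\text{ at }\alpha}T_{j(u)}$. Let $B$ be the quotient of $\mathbb CQ$ by an admissible ideal. Following [Ka1], a *deformation of $(G_\alpha)$ over $B$* is a $B\otimes\mathcal O$-module that is flat over $B$ and reduces to $\bigoplus G_\alpha$ modulo the radical.

Let $\alpha(u)$ be the vertex of $u$, and put $\mathsf V=\bigoplus_uBe_{\alpha(u)}\otimes\mathcal K[u]$, where $[u]$ is a basis symbol. Define an automorphism $g$ of $\mathsf V$ by
$$g(\sigma\otimes f[u])=\sigma\otimes f[u]-\sum_{l,v}\sigma z_l^{uv}\otimes\chi^{\bar w_{j(v)}-w_l}f[v].$$
Let $\mathsf V^+$ be the part with $\nu\ge1$, and let $\mathsf V^-$ be the part with $\nu'\ge q_{j(u)}$ in each slot $u$. Gluing these over the two charts by $g$ gives a deformation on $X^*$. Its module of sections is
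$$\mathcal G(B)=\mathsf V^+\cap g^{-1}\mathsf V^-.$$

**Proposition 3.3.** *Suppose that all relations of the slot system vanish in $B$.*

(a) *$\mathcal G(B)$ is a deformation of $(G_\alpha)$. To first order, the arrows of the slot system give a basis of $\bigoplus\operatorname{Ext}^1(G_\alpha,G_\beta)$, and the other arrows give zero.*

(b) *Let $B'\to B$ be a surjection of admissible quotients of $\mathbb CQ$ with one-dimensional kernel. If some relation is nonzero in $B'$, then $\mathcal G(B)$ does not extend over $B'$, even after completion.*

*Proof.* (a) The sections of a $B$-flat sheaf form a flat deformation as soon as all sections lift from $B/\operatorname{rad}B$. This follows by induction on the length of $B$-modules. So it suffices to lift each generator $x_i[u]$, where $1\le i\le j(u)$.

Call a path *linked* if it has the form $z_{l_1}^{u_0u_1}z_{l_2}^{u_1u_2}\cdots z_{l_d}^{u_{d-1}u_d}$. For such a path $\sigma$, put $m(\sigma)=\sum_a(\bar w_{j(u_a)}-w_{l_a})$. Define
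$$f_{i,u}=\sum_\sigma\sigma\otimes\chi^{m(\sigma)}x_i[u_d],\tag{3.2}$$
summing over the linked paths with $u_0=u$ that are empty or have $l_1<i$. The sum telescopes under $g$:
$$gf_{i,u}=x_i[u]-\sum_{l\ge i,\ v}z_l^{uv}\otimes\chi^{\bar w_{j(v)}-w_l}x_i[v]\ \in\ \mathsf V^-.$$

Consider a path in (3.2) that contains no relation, and cut it at each slot other than $*$. No piece spells a word with a forbidden subword. Follow the value of $\nu$ along the path. It starts at $p_i$, and by Lemma 3.2 the first piece subtracts at most $p_i-1$. Arrival at a slot $v\ne*$ adds $p_{j(v)}$, and the next piece subtracts at most $p_{j(v)}-1$. So the final value is at least 1. Hence $f_{i,u}\in\mathsf V^+$, which proves flatness. The first-order assertion is Lemma 3.1.

(b) Let $\varepsilon$ span the kernel. It is killed by all arrows. Each relation $\sigma$ equals $\lambda(\sigma)\varepsilon$ in $B'$ for a scalar $\lambda(\sigma)$, and a path properly containing a relation vanishes in $B'$.

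On $X^*$, any extension over $B'$ is obtained by changing $g$ by $\varepsilon$ times a matrix of Laurent polynomials. If the extension is flat at the singular point, all sections lift. By the proof of (a), this gives Laurent polynomials $h_{uv}$ such that, for $1\le i\le j(u)$,
$$x_i\Big(h_{uv}+\sum_\sigma\lambda(\sigma)\chi^{m(\sigma)}\Big)=0\quad\text{in }H^1(X^*,T_{j(v)}).\tag{3.3}$$
The sum is over the relations from $u$ to $v$ with first label less than $i$.

Fix a relation $\sigma$ from $u$ to $v$, with first label $l$ and last label $l'$. Put $k=j(v)$, so that $l+1\le j(u)$ and $l'>\bar k$. Then
$$m(\sigma)=\begin{cases}\bar w_k-w_l-w_{l'}&\text{if }l<l',\\ \bar w_k-w_{l+1}-w_{l'-1}&\text{if }l\ge l'.\end{cases}$$
For fixed $u,v,l$, the value $\nu(m(\sigma))$ strictly decreases with $l'$. So it determines $\sigma$.

In both cases $\nu'(m(\sigma)+w_l)<q_k$ and $\nu(m(\sigma)+w_{l+1})\le0$. For the second inequality when $l<l'$, use $p_{l'}-p_{\bar k}\ge p_{l'}-p_{l'-1}\ge p_{l+1}-p_l$. Thus $x_l\chi^{m(\sigma)}$ and $x_{l+1}\chi^{m(\sigma)}$ both belong to the basis (3.1). Their coefficients in (3.3), for $i=l$ and $i=l+1$ respectively, differ by $\lambda(\sigma)$. Hence $\lambda(\sigma)=0$ for every relation, a contradiction. ∎

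We now return to a fibre $Y$. Let $G_\alpha$ denote the images under $\Phi$ of the simple $A$-modules.

**Proposition 3.4.** *Suppose that at each singular point $p\in Y$ the germs of the $G_\alpha$ come from a slot system. Let $Q$ have $\dim\operatorname{Ext}^1_Y(G_\alpha,G_\beta)$ arrows $\alpha\to\beta$. Then the arrows of the slot systems can be taken to be distinct arrows of $Q$, and the basic algebra of $A$ is $\mathbb CQ$ modulo their relations.*

*Proof.* Proposition 2.1(c) gives an exact sequence
$$0\to H^1(\mathcal Hom(G_\alpha,G_\beta))\to\operatorname{Ext}^1(G_\alpha,G_\beta)\to\bigoplus_p\mathcal Ext^1(G_\alpha,G_\beta)_p\to0.\tag{3.4}$$
Choose a basis of the middle term consisting of a basis of the kernel and lifts of the local bases. Label the arrows of $Q$ accordingly. Let $B$ be the asserted algebra, and let $B_N$ be its quotient by the paths of length $N\ge2$.

The chosen basis defines a deformation on $Y$ over $B_2$ that agrees with the local models of Proposition 3.3. We extend it over $B_N$ by successive small extensions, using the local models in analytic neighbourhoods of the singular points. On $Y^\circ$ liftings exist locally and are locally isomorphic. The obstructions to gluing lie in the groups $H^2(\mathcal Hom(G_\alpha,G_\beta))$, which vanish. By GAGA we obtain a deformation $\mathcal G$ over $B_N$.

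Replace $A$ by its basic algebra, and $F_t$ by the corresponding summand. The image of $\Phi$ is closed under extensions. So $\mathcal G=\Phi M$ for a $(B_N,A)$-bimodule $M$. The functor $-\otimes_{B_N}M$ is exact and matches the simple modules. Hence $M$ is free of rank one over $B_N$.

We get a homomorphism $A\to B_N$ with $\mathcal G=B_N\otimes_AF_t$. It induces bijections on simple modules and on their $\operatorname{Ext}^1$ groups. It is therefore an isomorphism modulo the squares of the radicals, and so it is surjective. As $N$ is arbitrary and $B$ is graded by path length, $B=B_N$ for large $N$.

Suppose that $A\to B$ is not injective. Then it factors through a quotient $B'$ of $A$ such that $B'\to B$ has one-dimensional kernel. Lifting idempotents and arrows presents $B'$ as an admissible quotient of $\mathbb CQ$ in which some relation is nonzero. But $B'\otimes_AF_t$ extends $\mathcal G$. This contradicts Proposition 3.3(b). ∎

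For $t=0$ there is a single slot. The proof then identifies the germ of $F$ at $P$, with its $R$-action, with $\mathcal G(R)$.

## 4. The simple modules

In §§4–5 we assume $H^2(W,T_W)=0$, so that $S\to\operatorname{Def}(W,P)$ is smooth.

We use the following results of [KSB, BC].

- Nearby fibres have only cyclic quotient singularities.
- The components of the deformation space of such a singularity correspond bijectively to its P-resolutions, that is, to the modifications with T-singularities and relatively ample canonical class. The correspondence is given by blowing down $\mathbb Q$-Gorenstein deformations. The Artin component corresponds to the P-resolution with only Du Val singularities.
- The $\mathbb Q$-Gorenstein deformation space of the associated M-resolution is smooth and finite over the component. Its family is crepant over the family of the P-resolution.

Pulling back to $S$ and gluing gives, for each $W^+$, a $\mathbb Q$-Gorenstein family $\mathcal W^+\to S^+$ over a smooth base, with a contraction to $\mathcal W\times_SS^+$. The map $\coprod S^+\to S$ is finite and surjective.

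**Lemma 4.1.** *For every $t$, the minimal resolution $\pi:\tilde Y\to Y$ is a fibre of one of these contractions.*

*Proof.* By openness of versality, the germ $(S,t)$ is smooth over $\prod_p\operatorname{Def}(Y,p)$. The preimage of the product of the Artin components is an irreducible component of $(S,t)$. It is therefore the image of some germ $(S^+,t^+)$.

The fibre $Y^+$ at $t^+$ is crepant over a surface $Y'\to Y$ with T-singularities and relatively ample canonical class. Such a map is an isomorphism over $Y^\circ$. Over each singular point, $Y'$ is a P-resolution whose component is the Artin component. So $Y'$ has only Du Val singularities, and $Y^+$ is Gorenstein. But $Y^+$ has at worst Wahl singularities, so it is smooth. It is minimal because its canonical class is nef over $Y$. ∎

Fix such a $W^+$. Specialization identifies $H_2(\tilde Y,\mathbb Q)$ with $H_2(W^+,\mathbb Q)$, preserving intersections and $K$. Let $\Gamma_0$ be the strict transform of $D$, and put $D_i=\Gamma_0+\dots+\Gamma_i$.

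By [TU, 5.1, 5.8, 5.10], there are sheaves $\mathcal F_i$ on $\mathcal W^+$, flat over $S^+$, whose central fibres are iterated extensions of $\mathcal O(-D_i)$. On every smooth fibre they restrict to $E_i^{\oplus n_i}$. Here $E_i$ is an exceptional bundle of rank $n_i$ with $c_1(E_i)=-n_iD_i$, and $\operatorname{RHom}(E_i,E_j)=0$ for $i<j$. Riemann–Roch computes $\chi(E_i,E_j)-\chi(E_j,E_i)$, and so gives
$$\chi(E_i,E_j)=\delta_{ij}-n_in_j(\mu_i-\mu_j)_+.\tag{4.1}$$

**Lemma 4.2.** *$R\pi_*E_i=\Phi M_i$ for an $A$-module $M_i$ of dimension $n_i$.*

*Proof.* On the central fibre, pushing forward $0\to\mathcal O(-D_i)\to\mathcal O\to\mathcal O_{D_i}\to0$ gives $R\pi_*\mathcal O(-D_i)=L$. After shrinking the base, $R\pi_*\mathcal F_i$ is therefore a flat family of sheaves $\mathcal G_i$, compatible with base change. Its central fibre lies in the image of $\Phi$.

By Proposition 2.1(a), the direct image $\mathcal M_i$ of $\mathcal Hom(\mathcal F,\mathcal G_i)$ on $S^+$ is locally free and commutes with base change. The evaluation map $\mathcal M_i\otimes_{\mathcal A}\mathcal F\to\mathcal G_i$ is an isomorphism on the central fibre, hence nearby. So $R\pi_*E_i$ is a direct summand of a sheaf in the image of $\Phi$, and it lies in that image. The dimension is given by Proposition 2.1(b). ∎

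Let $\mathsf L=\bigoplus\mathbb Z[E_i]$ inside the numerical Grothendieck group of $\tilde Y$.

**Lemma 4.3.** *If $N$ is a sheaf on $\tilde Y$ with $R\pi_*N=\Phi M$ for some module $M$, possibly zero, then $[N]\in\mathsf L$.*

*Proof.* Consider the rational classes $v$ with $\chi(v\otimes\pi^*H)=\operatorname{rk}(v)\chi(L\otimes H)$ for all $H\in\operatorname{Pic}W$. By Proposition 2.1(b), they include $[N]$ and the $[E_i]$.

Such a class of rank zero has $\chi=0$ and $c_1\perp\operatorname{Pic}W$, so its $c_1$ lies in the span of $\Gamma_1,\dots,\Gamma_r$. Hence these classes form a space of dimension at most $r+1$, and the $[E_i]$ are a basis of it. The coefficients of $[N]$ are integers because the matrix (4.1) is unitriangular. ∎

**Proposition 4.4.** *Each $M_i$ is simple, and every simple $A$-module is isomorphic to some $M_i$.*

*Proof.* Suppose that $0\ne M\subsetneq M_i$. Let $N\subset E_i$ be the saturated subsheaf that agrees with $\Phi M$ over $Y^\circ$, and put $N'=E_i/N$.

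The sheaves $\pi_*N$ and $\pi_*N'$ are torsion-free. They contain the reflexive sheaves $\Phi M$ and $\Phi(M_i/M)$ with finite colength, so they equal them. The long exact sequence then gives $R^1\pi_*N=0$. By Lemma 4.3 we can write
$$[N]=\sum v_j[E_j],\qquad[N']=\sum v'_j[E_j],\qquad v_i+v_i'=1.$$

For $j\le i$ we have $\operatorname{Hom}(E_j,N)=0$. Serre duality and Proposition 2.1(c) give $\operatorname{Ext}^2(E_j,N)=0$. Hence
$$0\ge\chi(E_j,N)=v_j-\sum_{l<j}n_jn_l(\mu_j-\mu_l)v_l.$$
By increasing induction, $v_j\le0$ for all $j\le i$.

In the same way, $\operatorname{Hom}(N',E_j)=\operatorname{Ext}^2(N',E_j)=0$ for $j\ge i$, so
$$0\ge\chi(N',E_j)=v'_j-\sum_{l>j}n_jn_l(\mu_l-\mu_j)v'_l.$$
By decreasing induction, $v'_j\le0$ for all $j\ge i$. This contradicts $v_i+v_i'=1$, so $M_i$ is simple.

Now let $M$ be a nonzero projective module with $\operatorname{Hom}(M,M_i)=0$ for all $i$. Then $\chi(\pi^*\Phi M,-)$ vanishes on $\mathsf L$. But $[\pi^*F_t]\in\mathsf L$, and $\chi(\pi^*\Phi M,\pi^*F_t)=\dim\operatorname{Hom}(M,A)>0$. So no such $M$ exists, and the $M_i$ exhaust the simple modules. ∎

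## 5. Proof of Theorem A

### Step 1: the partition

For $v=\sum v_j[E_j]$ of rank zero, put $m_k=\sum_{j\ge k}v_jn_j\in\mathbb Z$. Then $c_1(v)=-\sum m_k\Gamma_k$. For two classes of rank zero, (4.1) gives
$$-c_1(v)\cdot c_1(v')=\chi(v,v')=\sum_jv_jv'_j+\sum_k\kappa_km_km'_k.\tag{5.1}$$

Let $C$ be an exceptional curve of $\pi$. By Lemma 4.3, the class $v=[\mathcal O_C(-1)]$ lies in $\mathsf L$. Adjunction gives
$$2=-C^2-K\cdot C=\sum_jv_j^2+\sum_k\kappa_km_k(m_k+1).$$
Every term on the right is nonnegative, and $v$ is a nonzero class of rank zero. Therefore $v=[E_a]-[E_b]$ with $n_a=n_b$, and the second sum vanishes. Intersecting with an ample class extended from $W^+$ shows that $a<b$. Thus
$$C=n_a(\Gamma_{a+1}+\dots+\Gamma_b),$$
and either $n_a=1$ or $\mu_a=\mu_b$. In both cases $-C^2=2+\mu_b-\mu_a$.

For each exceptional curve, join $a$ to $b$ by an edge. Take distinct curves $C,C'$ with edges $(a,b)$ and $(a',b')$. We have $C\cdot C'\ge0$, and the last sum in (5.1) is nonnegative. Hence $a\ne a'$ and $b\ne b'$. Moreover, $C\cdot C'=1$ if $b=a'$ or $b'=a$, and $C\cdot C'=0$ otherwise.

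So the connected components of this graph are increasing chains, and those with at least one edge correspond to the singular points. Let $\Pi$ be the partition into connected components. This proves part (1).

If $(a,b)$ is an edge and $M$ is projective, then $\chi(\pi^*\Phi M,\mathcal O_C(-1))=0$. So $\dim\operatorname{Hom}(M,M_a)=\dim\operatorname{Hom}(M,M_b)$, which gives $M_a\cong M_b$.

Conversely, if $M_a\cong M_b$, then $E_a$ and $E_b$ agree over $Y^\circ$. Classes in $\mathsf L$ are determined by rank and $c_1$, so $[E_a]-[E_b]$ is a combination of the classes $[\mathcal O_C(-1)]$. Hence $a$ and $b$ lie in the same block. The simple modules are therefore indexed by $\Pi$, they have dimensions $n_\alpha$, and $G_\alpha=\pi_*E_i$ for any $i\in\alpha$.

### Step 2: the germs of the $G_\alpha$

Fix a block $\gamma=\{a_0<\dots<a_m\}$ with exceptional chain $Z=C_1+\dots+C_m$. Use the notation of §3, with the axis of $\nu$ meeting $C_1$. Put
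$$\theta_h=\mu_{a_h}-\mu_{a_0}\in\mathbb Z,\qquad d_h(\theta)=(\theta-\theta_{h-1})_+-(\theta-\theta_h)_+.$$
Define line bundles $\mathcal N_0,\dots,\mathcal N_{s+1}$ near $Z$ by their multidegrees:
$$\mathcal N_0:(-1,0,\dots,0),\qquad\mathcal N_j:d(j-1)\ \ (1\le j\le s),\qquad\mathcal N_{s+1}:d(s-1)+(0,\dots,0,1).$$
Each step in this sequence adds a unit vector, and $\mathcal N_{s+1}\otimes\mathcal N_0^{-1}=\mathcal O(-Z)$. So $\mathcal N_j^{-1}\otimes\mathcal N_k(-Z)$ is always nef, and its $R^1\pi_*$ vanishes. Computing on the reduced chain $Z$ gives
$$\operatorname{length}R^1\pi_*\mathcal Hom(\mathcal N_j,\mathcal N_k)=(j-k-1)_+.\tag{5.2}$$

We have $\pi_*\mathcal N_0=T_{s+1}$, since $\mathcal N_0$ is the ideal of the strict transform of the axis. The ideal $T_s$ generates $\omega_{\tilde Y}$ near $Z$. So the broken line $w_1\dots w_s$ consists, in order, of $K\cdot C_h$ primitive segments normal to the ray of $C_h$. It follows that $T_j$ generates $\mathcal N_j$, and hence $\pi_*\mathcal N_j=T_j$, for $1\le j\le s$.

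A bundle near $Z$ with $R^1\pi_*\mathcal End=0$ is determined, on the formal neighbourhood of $Z$, by its rank and multidegree. Indeed, the bundles on $Z$ with these invariants form an irreducible stack, in which a rigid bundle is an open point. So the restriction to $Z$ is unique. An isomorphism on $Z$ extends to all thickenings, because $\mathcal O_Z(-kZ)$ is globally generated and hence $H^1(Z,\mathcal End(-kZ))=0$.

This applies to $E_i$, by the Leray spectral sequence: $\operatorname{Ext}^1(E_i,E_i)=0$, and $H^2(\pi_*\mathcal End\,E_i)=0$ by (2.1) and Proposition 2.1(c). By (5.2), it also applies to any sum of copies of two consecutive $\mathcal N_j$.

By (4.1),
$$\deg E_i|_{C_h}=\chi(E_i,E_{a_h})-\chi(E_i,E_{a_{h-1}})=\delta_{i,a_h}-\delta_{i,a_{h-1}}+n_in_\gamma d_h(\mu_i-\mu_\gamma^-).$$
Recall that $n_\gamma>1$ forces $s=1$ and $d=0$. The function $d$ is affine between consecutive integers, and $\sum_{c=0}^{n-1}\lfloor\theta+c/n\rfloor=n\theta$ whenever $n\theta\in\mathbb Z$. Comparing multidegrees, we find that formally along $Z$
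$$E_{a_0}\cong\mathcal N_0\oplus\mathcal N_1^{\oplus(n_\gamma-1)},\qquad E_{a_m}\cong\mathcal N_{s+1}\oplus\mathcal N_1^{\oplus(n_\gamma-1)},\qquad E_i\cong\bigoplus_{u\text{ at }\alpha}\mathcal N_{j(u)}\tag{5.3}$$
for $i\in\alpha\ne\gamma$, with the levels (1.2). The last formula does not depend on the choice of $i\in\alpha$, because the curves of $\alpha$ are disjoint from $Z$.

Pushing forward shows that the germs of the $G_\alpha$ come from the slot system of §1.2.

### Step 3: the number of arrows

Let $b=\max\alpha$ and $a=\min\beta$. By (5.3), $E_b$ is generated by its sections relative to $\pi$. Hence $\pi_*\mathcal Hom(E_b,E_a)=\mathcal Hom(G_\alpha,G_\beta)$.

By (5.2), (5.3) and Lemma 3.1, the sheaves $R^1\pi_*\mathcal Hom(E_b,E_a)$ and $\mathcal Ext^1(G_\alpha,G_\beta)$ have the same length. Comparing (3.4) with the Leray sequence gives
$$\dim\operatorname{Ext}^1(G_\alpha,G_\beta)=\dim\operatorname{Ext}^1(E_b,E_a).$$
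Also $\dim\operatorname{Hom}(E_b,E_a)=\delta_{\alpha\beta}$ and $\operatorname{Ext}^2(E_b,E_a)=0$. So this dimension is $\delta_{\alpha\beta}-\chi(E_b,E_a)$, which equals (1.3). Proposition 3.4 completes the proof. ∎

*Proof of the Corollary.* There are finitely many pairs $(W^+,\Pi)$. If $Y$ is singular, some $G_\gamma$ is maximal Cohen–Macaulay but not locally free. The corresponding simple module then has infinite projective dimension.

If $Y$ is smooth, all blocks are singletons, so $Q$ is acyclic and there are no relations. The $E_i$ are the images of the simple modules. Let $\bar E_{r-i}$ be the image of the projective cover of $M_i$. The remaining assertions follow from Proposition 2.1(a). ∎

## 6. Proof of Theorem B

Use the notation of §3 for the singularity $P$. For a complex linear form $\xi$ on exponents, let $\partial_\xi\chi^m=\xi(m)\chi^m$.

We use Pinkham's description of $T^1_P\subset H^1(X^*,T_X)$, as given in [AK, §3.1]. For $s\ge2$ this space is spanned by the classes
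$$x_l^{-1}\partial_\xi\quad(\xi\text{ arbitrary}),\qquad x_l^{-k}\partial_\xi\quad(\xi(w_l)=0,\ 2\le k\le b_l-1),\tag{6.1}$$
where $1\le l\le s$. The only relations, besides linearity in $\xi$, are $x_1^{-1}\partial_\nu=x_s^{-1}\partial_{\nu'}=0$. For $s=1$ the singularity is $x_0x_2=x_1^{b_1}$, and a basis consists of the classes of the second kind with $2\le k\le b_1$.

Suppose that a first-order deformation with local class $\theta$ induces the algebra $R[\varepsilon]$. Then $F$ extends together with its $R$-action. Near $P$ we identify $F$ with $\mathcal G(R)\subset R\otimes\mathcal K$. Here $g$ is right multiplication by $1-\sum y_a$, where $y_a=z_a/x_a$.

The deformed $X^*$ is glued by $1+\varepsilon\theta$. On it, the extended bundle has transition function $(1+\varepsilon h)g$ for some $h\in R\otimes\mathcal K$. The sections $f_i$ of (3.2) lift, so
$$\theta(f_i)+f_ih\in\mathsf V^++\mathsf V^-g^{-1}\qquad(1\le i\le s+1).\tag{6.2}$$

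Give $z_a$ degree $w_a$. Then (6.2) holds for each homogeneous part of $(\theta,h)$. So we may assume that $\theta=x_l^{-k}\partial_\xi$ and $h=x_l^{-k}\eta$, where $\eta$ is a polynomial in the $y_a$. Let $\eta_0$ be its constant term, and put $c_i=\xi(w_i)$ and $c=c_l+\eta_0$.

We test (6.2) in quotients of $R$ generated by one letter $z_a$. In such a quotient, $g=1-y_a$, and $f_i=x_i$ for $i\le a$, while $f_i=x_ig^{-1}$ for $i>a$.

**The quotient $\mathbb C[z_l]/(z_l^{b_l})$.** For $i=l$, the left side of (6.2) is $x_l^{1-k}(c_l+\eta)$. In this degree $\mathsf V^+=0$, while $\mathsf V^-$ is $\mathbb C$ if $k=1$ and zero otherwise. So $c_l+\eta=cg^{-1}$, and $c=0$ if $k\ge2$.

For $i=l+1$, the left side is then
$$x_{l+1}x_l^{-k}\,(c_{l+1}g^{-1}+\eta_0g^{-2}).$$
In this degree $\mathsf V^-=0$, and the monomial involving $y_l^{b_l-1}$ is not in $\mathsf V^+$. Hence
$$c_{l+1}+b_l\eta_0=0.\tag{6.3}$$
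If $k\ge2$, then $c_l=c=0$, so $\eta_0=c_{l+1}=0$ and $\xi=0$. From now on $k=1$ and $s\ge2$.

**The quotient $\mathbb C[z_{l+1}]/(z_{l+1}^2)$, for $l<s$.** Write $y=y_{l+1}$ and $\eta=\eta_0+\eta_1y$. For $i=l$, condition (6.2) says that $c+\eta_1y\in\mathbb C(1+y)$, so $\eta_1=c$. For $i=l+1$, we have $\mathsf V^-=0$ in the relevant degree and $z_{l+1}/x_l\notin\mathsf V^+$, so $\eta_1=0$. Thus $\eta_0=-c_l$, and (6.3) gives $c_{l-1}=0$.

**The quotient $\mathbb C[z_{l-1}]/(z_{l-1}^2)$, for $l>1$.** Write $y=y_{l-1}$ and $\eta=\eta_0+\eta_1y$. For $i=l$ and $i=l-1$, condition (6.2) says that both
$$c(1+y)+(\eta_1-c_{l-1})y\qquad\text{and}\qquad c_{l-1}+\eta_0+\eta_1y$$
lie in $\mathbb C(1+y)$. Thus $\eta_0=0$, and (6.3) gives $c_{l+1}=0$.

If $1<l<s$, we obtain $c_l=c_{l+1}=0$, so $\xi=0$. If $l=1$, then $\xi$ is a multiple of $\nu$. If $l=s$, it is a multiple of $\nu'$. In every case $\theta=0$ in $T^1_P$.

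It follows that $\psi$ is injective on Zariski tangent spaces, so it is a closed embedding. ∎

## 7. Proof of Theorem C

Put $U=W\setminus P$, and identify the ideal sheaf of $E$ with $\omega=\omega_W$. Write $\Omega$ for the sheaf of Kähler differentials of $W$. By Serre duality, the only cohomology of $\mathcal End\,F\otimes\omega$ is $H^2=R^*$. Hence $\operatorname{End}V=R$ and $\operatorname{Ext}^1(V,V)=R^*$.

For a reflexive sheaf $G$, put $G^\dagger=\mathcal Hom(G,\omega)$. Local and global duality give an exact sequence
$$0\to H^1(W,G^\dagger)\to H^1(U,G^\dagger)\to G_P^\vee\to H^0(W,G)^*.\tag{7.1}$$
Here $G_P^\vee=H^2_P(G^\dagger)$ is the space of continuous linear functionals on the stalk, and the last map is restriction to global sections.

By the Hodge theory of varieties with quotient singularities [St], $H^0(\Omega^{**})=0$, and $H^1(\Omega^{**})=H^2(W,\mathbb C)$ has dimension $\rho(W)$.

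Trivialize $F$ near $P$, so that elements of $R$ become matrices over $\mathcal O_P$.

**Lemma 7.1.** *Every torsion element of $\Omega_P$ has the form $\sum\operatorname{tr}(a_i\,db_i)$ with $a_i,b_i\in R$ and $\sum[a_i,b_i]=0$.*

*Proof.* By [TU, 4.4, 4.7], there is a decomposition $D^b(W)=\langle D^b(R),\mathcal B\rangle$, where $\mathcal B\subset\operatorname{Perf}W$ is equivalent to an admissible subcategory on the minimal resolution $\tilde W$. If $\Phi M$ is perfect, then $\operatorname{RHom}(M,\mathbb C)=\operatorname{RHom}(\Phi M,L)$ is bounded, so $M$ is perfect. Hence $\operatorname{Perf}W=\langle\operatorname{Perf}R,\mathcal B\rangle$.

We have $HH_1(\tilde W)=H^0(\Omega^1_{\tilde W})\oplus H^1(\Omega^2_{\tilde W})=0$. Additivity of Hochschild homology gives $HH_1(\mathcal B)=0$, and then $HH_1(R)\cong HH_1(\operatorname{Perf}W)$.

By [Ke], the last group is hypercohomology of the sheafified Hochschild complex. In characteristic zero, that complex has the shifted cotangent complex $\mathbb L_W[1]$ as a direct summand [We]. The negative cohomology sheaves of $\mathbb L_W$ are supported at $P$, so $H^0(\mathbb L_W)=H^0(\Omega)$. Every torsion element of $\Omega_P$ is a global section of $\Omega$. It therefore lies in the image of
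$$HH_1(R)\to HH_1(\operatorname{Mat}_\Delta(\mathcal O_P))=\Omega_P.$$
This map sends a cycle $\sum a_i\otimes b_i$ to $\sum\operatorname{tr}(a_i\,db_i)$. ∎

### Step 1: obstructions

Let $\Sigma'\to\Sigma$ be a small extension with kernel $\mathbb C\varepsilon$. Take $W_\Sigma\in\operatorname{Def}_{E\subset W}(\Sigma)$, with its bundle $F_\Sigma$. Suppose that $F_\Sigma|_{\mathcal E_\Sigma}$ lifts to $V'\in\operatorname{Def}^0_V(\Sigma')$. We show that $W_\Sigma$ lifts to an element of $\operatorname{Def}_{E\subset W}(\Sigma')$.

The surface $U$ is not complete, so $H^2$ of every coherent sheaf on it vanishes. Since $U$ is smooth, $U_\Sigma$ lifts to some $U'$ containing $\mathcal E_{\Sigma'}\setminus P$. These lifts form a torsor under $H^1(U,T_U\otimes\omega)$. For the same reason, $F_\Sigma|_U$ lifts to a bundle $F'$ on $U'$ that restricts to $V'$.

Let $X$ now denote a small affine neighbourhood of $P$. For $f\in\mathcal O(X_\Sigma)$, choose a lift of $f|_{\mathcal E_\Sigma}$ to $\mathcal E_{\Sigma'}\cap X$. The local lifts of $f$ to $U'$ with this restriction form a torsor under $\omega$. Let $o(f)\in H^1(X\setminus P,\omega)$ be its class.

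This class is independent of the chosen lift, because $\mathcal O(X)\to\mathcal O(E\cap X)$ is surjective. The map $o$ is a $\Sigma$-linear derivation and factors through $\mathcal O(X)$. By local duality we regard it as a continuous functional on $\Omega_P$. Changing $U'$ by $\theta\in H^1(U,T_U\otimes\omega)$ adds to $o$ the pullback of the functional $\theta_P\in(\Omega_P^{**})^\vee$.

If $o=0$, all functions near $P$ lift. The direct image of $\mathcal O_{U'}$ then defines a flat lift of $W_\Sigma$ containing $\mathcal E_{\Sigma'}$. By (7.1) and $H^0(\Omega^{**})=0$, every continuous functional on $\Omega_P^{**}$ occurs as some $\theta_P$. So it suffices to prove that $o$ vanishes on the torsion of $\Omega_P$.

Trivialize $F_\Sigma$ and $V'$ compatibly on $X$. On $X\setminus P$, the bundle $F'$ then differs from the trivial lift by a class $\tau\in H^1(X\setminus P,\mathcal End\,F\otimes\omega)$.

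Let $b\in R$. By hypothesis it lifts to some $b'\in\operatorname{End}V'$. The reduction of $b'$ over $\Sigma$ extends uniquely to $b_\Sigma\in\operatorname{End}F_\Sigma$. The obstruction to lifting $b_\Sigma$ to $F'$ with restriction $b'$ is a class in $H^1(U,\mathcal End\,F\otimes\omega)$. On $X\setminus P$ this class equals $o(b)+[\tau,b]$, for a suitable choice of the sign of $\tau$, where $o$ is applied to each matrix entry.

By (7.1), this local class annihilates every global section $a\in R$ under the trace pairing. Thus
$$o(\operatorname{tr}(a\,db))=\langle\tau,[a,b]\rangle\qquad\text{for all }a,b\in R.$$
By Lemma 7.1, $o$ vanishes on the torsion of $\Omega_P$, as required.

### Step 2: tangent spaces

The relative tangent space of $\operatorname{Def}^0_V$ consists of the classes in $\operatorname{Ext}^1(V,V)=R^*$ that commute with $R$. So it is $(R/[R,R])^*$.

A word involving two different letters has a cyclic rotation that vanishes by (1.1), so it lies in $[R,R]$. The elements $1$ and $z_l^k$ with $1\le k<b_l$ are independent in the abelianization of $R$. Hence this tangent space has dimension $1+\ell$, where $\ell=\sum(b_l-1)$.

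Let $\mathfrak t$ be the relative tangent space of $\operatorname{Def}_{E\subset W}$. By Step 1, it consists of the $\theta\in H^1(U,T_U\otimes\omega)$ for which $\theta_P$ vanishes on the image of $\Omega_P$. So (7.1) gives
$$0\to H^1(\Omega^{**})^*\to\mathfrak t\to(\Omega_P^{**}/\operatorname{im}\Omega_P)^*\to0.$$

In an interior degree $m$, the module $\Omega^{**}$ is two-dimensional. The image of $\Omega$ in it is spanned by the forms $\chi^m\,d\log x_l$ for which $x_l$ divides $\chi^m$. In boundary degrees the map is surjective. Hence the quotient has one dimension in each degree $kw_l$, for $1\le l\le s$ and $1\le k<b_l$. Its dual has basis
$$x_l^{-k}\partial_\xi,\qquad\xi(w_l)=0,\quad 1\le k<b_l.\tag{7.2}$$
In particular, $\dim\mathfrak t=\rho(W)+\ell$.

Let $\theta$ lie in the kernel of the tangent map. We claim that $\theta_P=0$. The induced deformation of $V$ is trivial, hence so is that of $R$. By Theorem B, the image of $\theta_P$ in $T^1_P$ vanishes. For $s\ge2$, the classes (7.2) are independent in $T^1_P$ by (6.1), which proves the claim.

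For $s=1$, write the singularity as $xy=z^b$, with $E=\{z=0\}$ and $L=(y,z)$. The one remaining class in (7.2) has $k=1$. It keeps the surface germ constant and embeds $E[\varepsilon]$ by $z\mapsto c\varepsilon$. We must show that $c=0$.

Proposition 3.3 says that the germ of $F$ is the miniversal noncommutative deformation of the germ of $L$. So near $P$, the extended bundle $F_\varepsilon$ is induced by a homomorphism $R\to R[\varepsilon]$ lifting the identity. Since $R=\mathbb C[z_1]/(z_1^b)$, such a homomorphism sends $z_1$ into the ideal $(z_1)$. Hence $\mathbb C\otimes_RF_\varepsilon\cong L[\varepsilon]$ near $P$.

The first Fitting ideal of $L$ is $(x,y,z)$. So the restriction of $\mathbb C\otimes_RF_\varepsilon$ to $E[\varepsilon]$ has first Fitting ideal $(x,y,c\varepsilon)$. As the deformation of $V$ is trivial, this ideal equals $(x,y)$. Thus $c=0$, and the claim holds for $s=1$ too.

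The kernel of the tangent map therefore lies in $H^1(\Omega^{**})^*$. A class $\theta$ in this subspace changes $\det V$ by $\pm\langle\theta,c_1(F)\rangle$ in $H^1(\mathcal O_E)\cong H^2(\omega)$. Since $c_1(F)=-\Delta[D]\ne0$, the kernel has dimension at most $\rho(W)-1$.

The source has dimension $\rho(W)+\ell$ and the target has dimension $1+\ell$. So the tangent map is surjective, and its kernel has dimension exactly $\rho(W)-1$.

Given $V'$ as in Step 1, we can now alter the lift of $W_\Sigma$ by a tangent vector so that it induces $V'$. Hence the map is smooth of relative dimension $\rho(W)-1$. ∎
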